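# Diagonalisation of the Quantum Donaldson–Thomas Operator of Wild Quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every wild acyclic valued quiver and every value of Planck's constant, we conjugate the unitary Donaldson–Thomas operator to a Gaussian operator restricted to a half-space. The conjugation is a strongly convergent infinite product of Faddeev dilogarithms, and the spectrum is Lebesgue of infinite multiplicity.

## 1 Introduction

Let $A=(a_{ij})$ be an indecomposable generalised Cartan matrix of size $n\ge2$, and let $\hbar_1,\dots,\hbar_n>0$ satisfy $\hbar_ia_{ij}=\hbar_ja_{ji}$. The numbering of the indices turns $A$ into an acyclic valued quiver, called *wild* when $A$ is of indefinite type. Let $x_1,\dots,x_n$ be self-adjoint operators on a Hilbert space $\mathcal H\neq0$ which satisfy, in Weyl's form, $[x_i,x_j]=2\pi\mathrm i\,\hbar_ia_{ij}$ for $i<j$. The quantum Donaldson–Thomas operator is
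$$U=I\,\Phi^{\hbar_n}(x_n)\cdots\Phi^{\hbar_1}(x_1),\tag{1}$$
where $\Phi^\hbar$ is Faddeev's dilogarithm [Fa] and $I$ is any unitary operator such that $I^*x_jI=-x_j$ for all $j$. Conjugation by $U$ is the composition of the quantum mutations at $1,\dots,n$, and every unitary operator implementing this transformation has the form (1).

As a formal series, the product in (1) is the invariant of Kontsevich and Soibelman [KS]. It is also one half of the quantum monodromy of Cecotti, Neitzke and Vafa [CNV]. As a unitary operator, $U$ belongs to the representation of the cluster modular group constructed by Fock and Goncharov [FG]. In their model $I$ contains a second product of dilogarithms, which commutes with the $x_j$.

The purpose of this paper is to solve the spectral problem of $U$ for all wild quivers.

Replacing each dilogarithm in (1) by its Gaussian asymptotics at $+\infty$ gives an operator $L$, which acts linearly on the $x_j$ by the Coxeter transformation. It therefore suffices to find an isometry $T$ which solves the linear equation
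$$TU=LT.\tag{2}$$
Let $\beta_1,\beta_2,\dots$ be the preprojective roots, and let $\ell$ be the combination of the $x_j$ given by the Perron eigenvector of the Coxeter transformation. We prove the following (Propositions 7 and 8).

> *For every wild quiver, the product*
> $$T=\cdots\,\Phi(-x(\beta_3))^{-1}\,\Phi(-x(\beta_2))^{-1}\,\Phi(-x(\beta_1))^{-1}$$
> *converges strongly on $\mathcal H$ and solves (2). It is an isometry whose range is exactly the spectral subspace $\ell>0$. The operator $U$ is a bilateral shift of infinite multiplicity.*

For Dynkin quivers a power of $U$ commutes with the $x_j$, by periodicity (see [KN]). For the Kronecker quiver with two arrows, $U$ is the square of the Dehn twist diagonalised by Kashaev [Ka]. Schrader and Shapiro [SS] extended his result to the Coxeter–Toda quivers of $\mathfrak{gl}_n$. These diagonalisations rest on commuting Hamiltonians and explicit eigenfunctions, and neither is known for wild quivers. There one has formal wall-crossing identities [KS, Re], and the growth rate of the classical transformation [IK]. To our knowledge the spectrum of $U$ had not been determined for any wild quiver, even for the Kronecker quiver with three arrows.

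Three known techniques enter the proof. The solution of a linear equation such as (2) by an infinite product of Gaussian conjugates is the method of [ABRR] for dynamical twists. The use of analyticity in a strip to obtain operator inequalities is due to Howland and Kato [Ho, Kat]. The final convergence argument follows Enss [En]. Our main step is to show that every state escapes along the Perron direction, which gives convergence on the whole of $\mathcal H$.

## 2 Notations

For $\hbar>0$ put $\theta=2\pi\hbar$ and, for $|\mathrm{Im}\,z|<\pi$,
$$\phi^\hbar(z)=\int_{\mathbb R}\frac{\log(1+e^{z+\hbar s})}{4\cosh^2(s/2)}\,ds,\qquad \Phi^\hbar(z)=\exp\Big(\frac1{\mathrm i\theta}\int_{-\infty}^z\phi^\hbar\Big).\tag{3}$$
These are the functions of [FG], as one sees from the Fourier transform of $(\phi^\hbar)''$. We omit $\hbar$ when it is clear. The weight in (3) is an even probability density. Hence, on the real line,
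$$|\Phi|=1,\qquad\phi(z)-\phi(-z)=z,\qquad0<\phi(z)\le\max(z,0)+\phi(0),$$
and $\phi$ decays exponentially at $-\infty$. For $0\le\sigma\le1$ we set
$$\Psi_\sigma(z)=\Phi(z)\,e^{-\sigma z^2/(2\mathrm i\theta)},\qquad\text{so that}\qquad\Psi_1(z)=\Phi(0)^2\,\Phi(-z)^{-1}.$$
We also put $g(z)=(1+e^z)^{-1}$ and $\gamma(\sigma)=-\frac12\big(\sigma\log\sigma+(1-\sigma)\log(1-\sigma)\big)$.

Let $E$ be the real vector space with basis $\alpha_1,\dots,\alpha_n$. Inequalities between vectors are meant coordinatewise. Put $\theta_i=2\pi\hbar_i$, and let $\omega$ be the skew form with $\omega(\alpha_i,\alpha_j)=\theta_ia_{ij}$ for $i<j$. It may be degenerate.

The Weyl form of the commutation relations is a strongly continuous family of unitary operators $W(y)=e^{\mathrm ix(y)}$, $y\in E$, with $x(\alpha_i)=x_i$ and
$$W(y)W(y')=e^{-\mathrm i\omega(y,y')/2}\,W(y+y').$$
Let $\mathcal D$ be the intersection of the domains of the $x(y)$. If $F$ is a bounded $C^1$ function with $|F'(z)|\le C(1+|z|)$, then $F(x(\alpha))$ preserves $\mathcal D$, and on $\mathcal D$
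$$x(y)\,F(x(\alpha))=F(x(\alpha))\,x(y)-\mathrm i\,\omega(\alpha,y)\,F'(x(\alpha)).\tag{4}$$
Conjugation $X\mapsto G^*XG$ by $G=e^{\sigma x(\alpha)^2/(2\mathrm i\theta)}$ sends $x(y)$ to $x\big(y-\sigma\theta^{-1}\omega(\alpha,y)\alpha\big)$.

Let $\mathcal D_0\subset\mathcal D$ be the dense subspace spanned by the vectors $\int e^{-|y|^2/\epsilon}W(y)\chi\,dy$, with $\epsilon>0$ and $\chi\in\mathcal H$. For $\psi\in\mathcal D_0$ the map $y\mapsto W(y)\psi$ extends to an entire function. Thus $\|e^{-x(y)/2}\psi\|$ is bounded when $y$ is bounded.

The simple reflections are $s_i\alpha_j=\alpha_j-a_{ij}\alpha_i$, and $\tau=s_1\cdots s_n$ is the Coxeter transformation. Let $B_-$ and $B_+$ be the strictly lower and strictly upper triangular parts of the matrix $(|a_{ij}|)$. Then
$$y'=\tau y\iff y+y'=B_-y+B_+y'.\tag{5}$$
The indices of $s_k,\alpha_k,\hbar_k,\theta_k$ and of the entries of $A$ are read modulo $n$. For $k\ge1$ we put
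$$\beta_k=s_1\cdots s_{k-1}\alpha_k,\qquad S_k=\Phi^{\hbar_k}(-x(\beta_k))^{-1},\qquad T_k=S_k\cdots S_1 .$$
Thus $\beta_{k+n}=\tau\beta_k$. Finally,
$$G_i=\Phi^{\hbar_i}(0)^2\,e^{x_i^2/(2\mathrm i\theta_i)},\qquad L=I\,G_n\cdots G_1 .$$

We use three published results.

* **(R1)** [Sp] If $A$ is not of finite type, the infinite periodic word $s_1s_2s_3\cdots$ is reduced. Hence $s_k\cdots s_{l-1}\alpha_l\ge0$ for $k\le l$.
* **(R2)** [Ri] If $A$ is of indefinite type, the spectral radius $\lambda$ of $\tau$ is greater than $1$. It is a simple eigenvalue, and all other eigenvalues have smaller modulus.
* **(R3)** (Levinger's theorem, see [Fi].) For a square matrix $M$ with non-negative entries, the spectral radius of $(1-s)M+sM^t$ is a non-decreasing function of $s\in[0,\frac12]$.

## 3 Diagonalisation in the case of wild quivers

In this section $A$ is of indefinite type. We first identify the partial products $T_k$ and describe the roots which occur in them.

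**Proposition 1.** *We have $L^*x(y)L=x(\tau y)$ and $U^m=L^mT_{mn}$ for $m\ge0$. The form $\omega$ is $\tau$-invariant, and $\omega(\beta_k,\beta_l)\le0$ for $k\le l$.*

*Proof.* The transvection $t_iy=y-\theta_i^{-1}\omega(\alpha_i,y)\alpha_i$ preserves $\omega$, and $G_i^*x(y)G_i=x(t_iy)$. For $y,y'\in E$ and $0\le i\le n$ put
$$p_i=\sum_{j>i}y'_j\alpha_j-\sum_{j\le i}y_j\alpha_j .$$
Then $p_n=-y$, $p_0=y'$, and
$$p_{i-1}=p_i+(y_i+y_i')\alpha_i,\qquad\omega(\alpha_i,p_i)=-\theta_i(B_-y+B_+y')_i.\tag{6}$$
If $y'=\tau y$, then (5) gives $t_ip_i=p_{i-1}$. So $t_1\cdots t_n=-\tau$, which proves the formula for $L$ and the invariance of $\omega$.

The maps $t_i$ and $s_i$ agree on the span of the $\alpha_j$ with $j>i$. Hence $\beta_k=t_1\cdots t_{k-1}\alpha_k$ for $k\le n$. Substitute $\Phi(x_i)=G_i\Phi(-x_i)^{-1}$ in (1) and move the Gaussians to the left. This gives $U=LT_n$. Since $L^*S_kL=S_{k+n}$, the formula for $U^m$ follows by induction.

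For the last assertion we may assume $k\le n$. Take $y'=\beta_l$ and $y=\tau^{-1}y'$. The vector $z=s_{k-1}\cdots s_1\beta_l$ has coordinates $y_j$ for $j<k$ and $y'_j$ for $j\ge k$. It is non-negative by (R1). Since $\beta_l=t_1\cdots t_{k-1}p_{k-1}$, we get
$$\omega(\beta_k,\beta_l)=\omega(\alpha_k,p_{k-1})=\omega(\alpha_k,p_k)=-\theta_k\sum_{j\ne k}|a_{kj}|z_j\le0.\qquad\square$$

By (R2) there are a vector $v$, a linear form $\xi$ and a number $\mu\in(1,\lambda)$ such that
$$\tau v=\lambda v,\qquad\xi\circ\tau=\lambda\xi,\qquad\xi(v)=1,\qquad|\tau^my|\le C\mu^m|y|\quad(y\in\ker\xi,\ m\geq0).$$
We put $\ell=x(v)$, $b_k=\xi(\beta_k)$ and $\rho=(\mu/\lambda)^{1/n}<1$. Note that $b_{k+n}=\lambda b_k$ and $L^*\ell L=\lambda\ell$.

**Proposition 2.** *After a change of sign of $(v,\xi)$ if necessary, $v>0$ and all $b_k>0$. Put $e_k=\beta_k/b_k$ and $u_k=e_k-v$. Then, for $l\ge k$ and $y\in\{v,e_l\}$,*
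$$0\le-\omega(\beta_k,y)\le\frac C{b_k},\qquad|u_l|\le C\rho^l,\qquad|\omega(\beta_k,u_l)|\le\frac{C\rho^{l-k}}{b_k},\qquad|\omega(v,u_l)|\le\frac C{b_l^2}.\tag{7}$$

*Proof.* The non-negative vectors $\lambda^{-m}\tau^m\beta_k$ tend to $b_kv$, and $\beta_1,\dots,\beta_n$ is a basis. So we may assume that $v\ge0$ and $b_k\ge0$, and the $b_k$ are not all zero.

By (5), $v$ is an eigenvector of the irreducible non-negative matrix $B_-+\lambda B_+$. Hence $v>0$.

Expanding the reflections one at a time gives $\beta_k+\beta_{k+n}=\sum_{k<l<k+n}|a_{lk}|\beta_l$. If $b_k=0$, it follows that $b_l=0$ for every neighbour $l$ of $k$. By connectedness all the $b_l$ would vanish, which is impossible.

We have $u_l\in\ker\xi$ and $u_{l+n}=\lambda^{-1}\tau u_l$. This gives the second bound, and shows that $e_l\to v$. The sign in the first bound now follows from Proposition 1.

For the first and third bounds, write $k=k_0+mn$ with $1\le k_0\le n$ and apply $\tau^{-m}$ to both arguments of $\omega$. The vector $\beta_k$ becomes $\beta_{k_0}$, and $v,e_l,u_l$ become $\lambda^{-m}$ times $v,e_{l-mn},u_{l-mn}$. The last bound follows from $\omega(v,u_l)=-\omega(\beta_l,v)/b_l$. $\square$

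We turn to the analytic part. Since $g$ is decreasing, the next proposition expresses that a dilogarithm can only increase $x(y)$.

**Proposition 3.** *Let $\alpha,y\in E$ satisfy $0\le-\omega(\alpha,y)\le\pi$. Put $d=-\omega(\alpha,y)/\theta$ and $\Psi=\Psi_\sigma(x(\alpha))$. Then $\Psi$ preserves the domain of $e^{-x(y)/2}$. For $\psi$ in this domain and for all real $s$,*
$$\|e^{-x(y)/2}\Psi\psi\|^2\le e^{-d\gamma(\sigma)}\|e^{-x(y)/2}\psi\|^2,\qquad\Psi^*g(x(y)+s)\Psi\le g\big(x(y)+s+d\gamma(\sigma)\big).$$
*If $d>0$, both inequalities are strict on non-zero vectors.*

*Proof.* If $d=0$ the two operators commute and there is nothing to prove. Let $d>0$. For real $u$ and $|u'|\le\pi/2$ we have
$$\mathrm{Re}\log(1+e^{u+\mathrm iu'})\ge\tfrac12\log(1+e^{2u})\ge\sigma u+\gamma(\sigma),$$
and the second inequality is an equality for at most one $u$. Averaging as in (3) gives $\mathrm{Re}\,(\phi(z)-\sigma z)>\gamma(\sigma)$ for $|\mathrm{Im}\,z|\le\pi/2$. The logarithmic derivative of $\Psi_\sigma$ is $(\phi(z)-\sigma z)/(\mathrm i\theta)$. Integrating along a vertical segment, we obtain
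$$|\Psi_\sigma(u-\mathrm iu')|<e^{-u'\gamma(\sigma)/\theta}\qquad(0<u'\le\pi/2).\tag{8}$$

By the Stone–von Neumann theorem we may take $\mathcal H=L^2(\mathbb R;\mathcal K)$, with $x(\alpha)=u$ and $x(y)=\mathrm i\theta d\,\partial_u$. By the Paley–Wiener theorem, the domain of $e^{-x(y)/2}$ is the Hardy space of the strip $-\theta d/2<\mathrm{Im}\,z<0$. The operator $e^{-x(y)/2}$ takes the boundary value on the lower edge. Since $\theta d/2\le\pi/2$, the bound (8) proves the first inequality.

For a positive self-adjoint operator $X$,
$$\langle\psi,(1+X)^{-1}\psi\rangle=\max_\chi\big(2\,\mathrm{Re}\langle\psi,\chi\rangle-\|\chi\|^2-\|X^{1/2}\chi\|^2\big),$$
and the maximum is attained at $\chi=(1+X)^{-1}\psi$. Apply this to $X=\Psi^*e^{-x(y)-s}\Psi$ and to $X=e^{-x(y)-s-d\gamma(\sigma)}$. Since $g(z)=1-(1+e^{-z})^{-1}$, the second inequality follows from the first. $\square$

We call a pair $(y,y')$ of vectors $y,y'>0$ *admissible* if
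$$y+y'\le B_-y+B_+y'.\tag{9}$$
By (5), equality means $y'=\tau y$. The possibility of a strict inequality is the reason for introducing $\sigma$.

**Proposition 4.** *If $(y,y')$ is admissible, there is $\gamma\ge0$ such that, for all small $t>0$ and all real $s$,*
$$U^*g(t\,x(y)+s)\,U\le g(t\,x(y')+s+t\gamma).$$
*The inequality is strict on non-zero vectors, and the range of $t$ does not depend on $s$. If (9) is strict in some coordinate, then $\gamma>0$.*

*Proof.* Define the $p_i$ as in Proposition 1. Put $d_i=(B_-y+B_+y')_i>0$ and $\sigma_i=(y_i+y'_i)/d_i\in(0,1]$. By (6),
$$\omega(\alpha_i,p_i)=-\theta_id_i,\qquad p_{i-1}=p_i-\sigma_i\theta_i^{-1}\omega(\alpha_i,p_i)\alpha_i .$$
Write $\Phi(x_i)=\Psi_{\sigma_i}(x_i)\,e^{\sigma_ix_i^2/(2\mathrm i\theta_i)}$. If $t\theta_id_i\le\pi$, Proposition 3 gives
$$\Phi(x_i)^*g(t\,x(p_i)+s)\,\Phi(x_i)\le g\big(t\,x(p_{i-1})+s+td_i\gamma(\sigma_i)\big).$$
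Since $I^*x(y)I=x(p_n)$, it remains to apply this for $i=n,\dots,1$. We obtain $\gamma=\sum_id_i\gamma(\sigma_i)$. $\square$

The next proposition is the main step.

**Proposition 5.** *For all $\psi\in\mathcal H$ and $t>0$, $\langle U^m\psi,g(t\ell)U^m\psi\rangle\to0$ as $m\to+\infty$.*

*Proof.* Say that a vector $y>0$ *escapes* if $1_{(-\infty,R]}(x(y))\,U^m\to0$ strongly for every real $R$. This is equivalent to $\langle U^m\psi,g(t\,x(y))U^m\psi\rangle\to0$ for all $\psi$, for one value of $t>0$ or for all of them. The property is unchanged when $y$ is multiplied by a positive number. By Proposition 4,
$$\text{if }(y,y')\text{ is admissible and }y'\text{ escapes, then }y\text{ escapes.}\tag{10}$$
We have to show that $v$ escapes.

*(a) A path of vectors ending at $v$.* For $\eta\geq1$, let $r(\eta)$ be the Perron root of $B_-+\eta B_+$ and $w(\eta)>0$ its eigenvector. We normalise it continuously, with $w(\lambda)=v$. By (5), $r(\lambda)=1+\lambda$.

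Conjugation by $\mathrm{diag}(\hbar_i^{1/2})$ makes $B_-$ the transpose of $B_+$. So (R3) shows that $r(\eta)/(1+\eta)$ is non-increasing for $\eta\ge1$. Whenever this ratio equals $1$, (5) shows that $\eta$ is an eigenvalue of $\tau$. The ratio therefore cannot equal $1$ on an interval, and
$$r(\eta)>1+\eta\qquad(1\le\eta<\lambda).\tag{11}$$

*(b) The vector $w=w(1)$ escapes.* By (11), the pair $(w,w)$ satisfies (9) strictly. Iterating Proposition 4 with a small fixed $t$ gives
$$U^{-m}g(t\,x(w))U^m\le g(t\,x(w)+mt\gamma),\qquad\gamma>0 .$$
The right-hand side tends strongly to $0$.

*(c) Propagation along the path.* Let $1\le\eta<\lambda$. By (11), the pair $(w(\eta),\eta w(\eta))$ satisfies (9) strictly in every coordinate. So $w(\eta)$ has an open neighbourhood $N_\eta$ such that $(y,\eta y')$ is admissible for all $y,y'\in N_\eta$. By (10), either all the vectors of $N_\eta$ escape or none does.

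The set of $\eta$ for which $w(\eta)$ escapes is thus open and closed in $[1,\lambda)$. It contains $1$. Hence every vector of every $N_\eta$ escapes.

*(d) The end point.* Take $\eta\in(\mu,\lambda)$ and write $w(\eta)=\kappa v+w'$ with $w'\in\ker\xi$. As $\eta\to\lambda$ we have $\kappa\to1$ and $w'\to0$. Put
$$y_m=\eta^mw(\eta)-\tau^mw'\qquad(m\ge0).$$
Then $y_0=\kappa v$ and $|\eta^{-m}y_m-w(\eta)|\le C(\mu/\eta)^m|w'|$. We can therefore fix $\eta$ so close to $\lambda$ that $\kappa>0$ and all $y_m>0$.

Each pair $(y_m,y_{m+1})$ is admissible. Indeed the first terms satisfy (9) by (11), and the second terms satisfy it with equality by (5). For large $m$ the vector $\eta^{-m}y_m$ lies in $N_\eta$, so $y_m$ escapes. By (10) and descending induction, $y_0$ escapes. $\square$

From now on fix $\psi\in\mathcal D_0$ and put $\psi_j=T_j\psi\in\mathcal D$. By (7) we can choose $t_0>0$ such that $t_0\lambda^m|\omega(\beta_k,y)|\le\pi$ whenever $m\ge0$, $k>mn$ and $y\in\{v,e_k,e_{k+1},\dots\}$.

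Each $S_k$ equals $\Psi_1(x(\beta_k))$ up to a phase. So Proposition 3 gives, for $j\ge mn$ and $y\in\{v,e_j\}$,
$$\langle\psi_j,g(t_0\lambda^mx(y))\psi_j\rangle\le\langle\psi_{mn},g(t_0\lambda^mx(y))\psi_{mn}\rangle,\tag{12}$$
and also
$$\|e^{-t_0x(e_j)/2}\psi_j\|\le\|e^{-t_0x(e_j)/2}\psi\|\le C.\tag{13}$$
For $y=v$, Propositions 1 and 5 show that the right-hand side of (12) is
$$\Delta_m:=\langle U^m\psi,g(t_0\ell)U^m\psi\rangle,\qquad\Delta_m\to0 .$$

We now show that the coordinates transverse to the Perron direction become negligible.

**Proposition 6.** *The sum $\sum_{l>j}\|x(u_l)\psi_j\|$ tends to $0$ as $j\to\infty$.*

*Proof.* Put $X_k=x(e_k)$. Since $W(se_k)\to W(sv)$ strongly for each $s$, we have $g(tX_k)\to g(t\ell)$ strongly for each $t$. Thus (12) gives, for every $m$,
$$\limsup_{k\to\infty}\|1_{(-\infty,0]}(X_k)\psi_k\|^2\le2\Delta_m .$$
The left-hand side is therefore zero.

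Let $X_k^-$ be the negative part of $X_k$. By (13), $\|(X_k^-)^2\psi_k\|$ is bounded. The Cauchy–Schwarz inequality gives
$$\|X_k^-\psi_k\|^2\le\|(X_k^-)^2\psi_k\|\;\|1_{(-\infty,0]}(X_k)\psi_k\|\longrightarrow0 .$$
It follows that
$$\varepsilon_k:=b_k^{-1}\|\phi(-x(\beta_k))\psi_k\|\le\|X_k^-\psi_k\|+C/b_k\longrightarrow0 .$$

By (4), for every $y\in E$,
$$x(y)\psi_k=S_k\,x(y)\psi_{k-1}-\theta_k^{-1}\omega(\beta_k,y)\,\phi(-x(\beta_k))\psi_k .$$
Take $y=u_l$ with $l>j$, and use this for $k=1,\dots,j$. By (7),
$$\|x(u_l)\psi_j\|\le C\rho^l+C\sum_{k\le j}\rho^{l-k}\varepsilon_k .$$
The sum over $l>j$ is at most $C\big(\rho^j+\sum_{k\le j}\rho^{j-k}\varepsilon_k\big)$, which tends to $0$. $\square$

Put $\mathcal H_+=1_{(0,\infty)}(\ell)\mathcal H$.

**Proposition 7.** *The products $T_k$ converge strongly on $\mathcal H$ to an isometry $T$ with range $\mathcal H_+$, and $TU=LT$. The adjoints $T_k^*$ converge strongly to $T^*$ on $\mathcal H_+$.*

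*Proof.* Given $\delta>0$, choose smooth functions $f,h:\mathbb R\to[0,1]$ with

* $f=1$ on $(-\infty,\delta]$ and $f=0$ on $[2\delta,\infty)$;
* $h=0$ on $(-\infty,2\delta]$ and $h=1$ on $[3\delta,\infty)$.

We first show that, for $\chi\in\mathcal D$,
$$\|(S_l-1)h(\ell)\chi\|\le C_\delta\big(\|x(u_l)\chi\|+\|\chi\|/b_l\big).\tag{14}$$
The exponential decay of $\phi$ at $-\infty$ gives $|\Phi(-b_lz)^{-1}-1|\le2f(z)+C_\delta/b_l$ for all real $z$. It is thus enough to bound $f(x(e_l))\chi'$, where $\chi'=h(\ell)\chi$.

Write $f'(z)=\int F(s)e^{\mathrm isz}ds$, with $F$ a Schwartz function. Since $f(\ell)\chi'=0$,
$$f(x(e_l))\chi'=\int\frac{F(s)}{\mathrm is}\big(W(se_l)-W(sv)\big)\chi'\,ds .$$
The Weyl relations give
$$\|(W(se_l)-W(sv))\chi'\|\le|s|\,\|x(u_l)\chi'\|+\tfrac12s^2|\omega(v,u_l)|\,\|\chi'\| .$$
By (4), $\|x(u_l)\chi'\|\le\|x(u_l)\chi\|+C_\delta|\omega(v,u_l)|\,\|\chi\|$. Together with (7), this proves (14).

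Now fix $m$ and take $\delta=(3t_0\lambda^m)^{-1}$. Then $(1-h(z))^2\le(1+e)\,g(t_0\lambda^mz)$, and (12) gives
$$\|(1-h(\ell))\psi_j\|^2\le(1+e)\Delta_m\qquad(j\ge mn).\tag{15}$$
For $k>j$ we have $S_k\cdots S_{j+1}-1=\sum_{j<l\le k}S_k\cdots S_{l+1}(S_l-1)$. Split $\psi_j$ into $h(\ell)\psi_j$ and $(1-h(\ell))\psi_j$. By (14) and (15),
$$\|\psi_k-\psi_j\|\le2\sqrt{(1+e)\Delta_m}+C_\delta\sum_{l>j}\big(\|x(u_l)\psi_j\|+\|\psi\|/b_l\big).$$
The sum tends to $0$ as $j\to\infty$, by Proposition 6, and $\Delta_m$ is arbitrarily small. So $(\psi_j)$ is a Cauchy sequence.

Since $\mathcal D_0$ is dense, $T_k$ converges strongly to an isometry $T$. By (15), $\|1_{(-\infty,0]}(\ell)T\psi\|^2\le(1+e)\Delta_m$ for all $m$. Hence the range of $T$ is contained in $\mathcal H_+$.

Conversely, the vectors $\chi'=h(\ell)\chi$, with $\chi\in\mathcal D$ and $\delta>0$, are dense in $\mathcal H_+$. For such a vector, $\|T_l^*\chi'-T_{l-1}^*\chi'\|=\|(S_l-1)\chi'\|$ is summable by (14) and (7). So $T_k^*\chi'$ converges for every $\chi'\in\mathcal H_+$. Its limit $\chi''$ satisfies $T\chi''=\lim T_kT_k^*\chi'=\chi'$. The range of $T$ is thus all of $\mathcal H_+$.

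Finally, Proposition 1 gives $T_{mn}U=LT_{(m+1)n}$, and we let $m\to\infty$. $\square$

**Proposition 8.** *The operator $U$ is unitarily equivalent, through $T$, to the restriction of $L$ to $\mathcal H_+$. It is a bilateral shift of infinite multiplicity. In particular its spectrum is the whole unit circle and is purely absolutely continuous.*

*The operator $\Lambda=T^*\ell T$ is positive, injective and self-adjoint. It satisfies $U^*\Lambda U=\lambda\Lambda$, and for all $y\in E$*
$$\operatorname*{s-lim}_{m\to+\infty}\ U^{-m}\,e^{\mathrm i\lambda^{-m}x(y)}\,U^m=e^{\mathrm i\xi(y)\Lambda}.$$

*Proof.* The space $\mathcal H_+$ is the orthogonal sum of the spaces $\mathcal H_m=1_{(\lambda^m,\lambda^{m+1}]}(\ell)\mathcal H$, $m\in\mathbb Z$. The relation $L^*\ell L=\lambda\ell$ gives $L\mathcal H_m=\mathcal H_{m+1}$ and $U^*\Lambda U=\lambda\Lambda$.

Since $v>0$, we have $\omega(\alpha_1,v)<0$. By the Stone–von Neumann theorem $\ell$ is a multiple of the position operator on $L^2(\mathbb R)$. So each $\mathcal H_m$ is infinite dimensional.

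The operator under the limit equals $T_{mn}^*W(\lambda^{-m}\tau^my)T_{mn}$. The middle factor tends strongly to $e^{\mathrm i\xi(y)\ell}$, which preserves $\mathcal H_+$. Proposition 7 concludes the proof. $\square$

*Example: the Kronecker quiver with $N\ge3$ arrows*

Here $a_{12}=a_{21}=-N$ and $[x_1,x_2]=-2\pi\mathrm i\hbar N$. Put $\zeta=(N+\sqrt{N^2-4})/2$ and $[k]=(\zeta^k-\zeta^{-k})/(\zeta-\zeta^{-1})$. Then
$$\lambda=\zeta^2,\qquad\ell=\zeta x_1+x_2,\qquad T=\overleftarrow{\prod_{k\ge1}}\ \Phi^\hbar\big(-[k]\,x_1-[k-1]\,x_2\big)^{-1}.$$
Realise the irreducible representation on $L^2(\mathbb R)$, with $\ell$ the multiplication by $z$ and $x_1+\zeta x_2$ proportional to $\partial_z$. Then $(Lf)(z)=\kappa\zeta^{-1}f(\zeta^{-2}z)$ for a phase $\kappa$, and $T$ maps $L^2(\mathbb R)$ onto $L^2(\mathbb R_+)$. The map
$$\psi\longmapsto\frac1{\sqrt{2\pi}}\int_0^\infty z^{-1/2-\mathrm ip}\,(T\psi)(z)\,dz$$
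is therefore unitary onto $L^2(\mathbb R,dp)$. It transforms $U$ into the multiplication by $\kappa\,\zeta^{-2\mathrm ip}$.

## 4 Wall-crossing formula and the case of affine quivers

The formal identities of [KS, Re] rewrite the product in (1) as a preprojective factor, a regular factor and a preinjective factor. Proposition 7 gives this splitting a meaning for operators.

Let $A$ be of indefinite type. Let $\beta'_k$ and $v'$ be the analogues of $\beta_k$ and $v$ for the reversed numbering. The $\beta_k'$ are the preinjective roots. Put
$$\mathcal H_-=1_{(-\infty,0)}(\ell)\mathcal H,\qquad\mathcal H'_-=1_{(-\infty,0)}(x(v'))\mathcal H .$$

**Proposition 9.** *The product $P=\Phi(x(\beta_1))\Phi(x(\beta_2))\cdots$ converges strongly on $\mathcal H_-$ to a unitary map $\mathcal H_-\to\mathcal H$. On the orthogonal complement of $\mathcal H_-$ it tends weakly to $0$.*

*The product $P'=\cdots\Phi(x(\beta'_2))\Phi(x(\beta'_1))$ converges strongly on $\mathcal H$ to a unitary map $\mathcal H\to\mathcal H'_-$.*

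*The unitary map $R:\mathcal H'_-\to\mathcal H_-$ defined by*
$$\Phi^{\hbar_n}(x_n)\cdots\Phi^{\hbar_1}(x_1)=P\,R\,P'$$
*commutes with $L$.*

*Proof.* The partial products of $P$ are the operators $I^*T_k^*I$. The first two assertions thus follow from Proposition 7, and $P^{-1}=I^*TI$.

On the complex conjugate Hilbert space, the $x(y)$ satisfy the Weyl relations for $-\omega$, which is the form of the reversed numbering. Complex conjugation also replaces $\Phi$ by $\Phi^{-1}$. Apply Proposition 7 there, with $I^*$ in place of $I$, and note that $I$ commutes with the $G_i$. We find that $T'=\cdots\Phi(-x(\beta'_2))\Phi(-x(\beta'_1))$ converges strongly to an isometry onto $1_{(0,\infty)}(x(v'))\mathcal H$, and that
$$T'\,(I^*U^{-1}I)=L^{-1}T' .$$
Hence $P'=IT'I^*$ has range $\mathcal H'_-$ and satisfies $P'U=LP'$.

Finally $R=I^*TU\,P'^{\,*}=I^*L\,TP'^{\,*}$. Both $I^*L$ and $TP'^{\,*}$ commute with $L$. $\square$

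Thus the regular factor is the scattering operator of the pair $(U,L)$. The outer factors are not unitary operators of $\mathcal H$: each one identifies $\mathcal H$ with a half-space.

Propositions 3 and 4 do not use the type of $A$. They also determine the spectral type in the affine case.

**Proposition 10.** *If $A$ is of affine type, $U$ has purely absolutely continuous spectrum. Consequently $U$ can have an eigenvector only if $A$ is of finite type.*

*Proof.* Let $\delta>0$ be the null root. The pair $(\delta,\delta)$ is admissible, with equality in (9). By Proposition 4, for small $t$ the operator
$$D=g(t\,x(\delta))-U^*g(t\,x(\delta))U$$
is positive and injective.

We conclude by the usual argument of Kato and Putnam. The sum $\sum_{m\in\mathbb Z}\|D^{1/2}U^m\psi\|^2$ telescopes, and is at most $\|\psi\|^2$. For $\psi=D^{1/2}\chi$, the sequence $\langle\psi,U^m\psi\rangle$ is therefore square summable. So the spectral measure of $\psi$ is absolutely continuous, and such vectors are dense. The last assertion follows together with Proposition 8. $\square$

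## 5 Conclusion

We have diagonalised the quantum Donaldson–Thomas operator of every wild acyclic valued quiver. For an ordinary wild quiver, this transformation generates a subgroup of finite index in the group of direct cluster automorphisms [ASS]. Proposition 8 says that the Fock–Goncharov representation of this subgroup is an infinite multiple of the regular representation.

Two questions remain open. We have not factorised the scattering operator $R$ along the regular slopes. In the formal theory these slopes are dense and carry Donaldson–Thomas invariants of exponential growth, so it is not clear on which subspaces the individual factors should act.

The second question concerns other mutation loops. Proposition 3 applies to an arbitrary mutation, but the path of vectors in Proposition 5 uses the Coxeter transformation. A replacement for this path would be needed to treat quivers with oriented cycles.
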